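\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pA}{\mathsf{A}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Rel}{\mathbin{\mathsf{R}}}
\newcommand{\noX}[1]{\ensuremath{\mathsf{#1}\backslash\mathsf{X}}}
\newcommand{\starX}[1]{\ensuremath{\mathsf{#1}^\ast\backslash\mathsf{X}}}
\newcommand{\PMCP}{\mathsf{PMCP}}
\newcommand{\pG}{\mathbf{G}}
\newcommand{\pH}{\mathbf{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hid}{\mathcal{H}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\tk}{\mathrm{tk}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\tok}{\mathit{tok}}
\newcommand{\lef}{\le_{\mathsf f}}
\newcommand{\ler}{\le_{\mathsf r}}
\newcommand{\lefp}{\le'_{\mathsf f}}
\newcommand{\lerp}{\le'_{\mathsf r}}
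\newcommand{\reach}{\leadsto}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\ihead}[1]{\par\medskip\noindent\emph{#1}}

\title{Parameterized Model Checking of Token-Passing Systems with Unbounded Nesting of Path Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Token-Passing Systems with Unbounded Nesting of Path Quantifiers}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study token-passing systems on arbitrary topologies, with specifications in prenex indexed \starX{CTL}. Aminof, Jacobs, Khalimov and Rubin (2014) proved that a cutoff exists once the number of index variables and the nesting depth of path quantifiers are fixed. Aminof and Rubin (2016) carried the approach over to several multi-valued tokens. Both results use the fact that a logic of bounded depth distinguishes only finitely many topologies.

We show that only the \emph{universal} path quantifiers need to be counted: one cutoff serves all formulas with at most $d$ nested universal path quantifiers, however deeply the existential ones are nested. These formulas distinguish infinitely many topologies, and we replace finiteness by a better-quasi-order. If instead only the existential path quantifiers are bounded, as in \starX{ACTL}, then a cutoff need not exist, yet we prove that parameterized model checking is decidable on every class of topologies. Matching lower bounds complete the classification of the fragments defined by patterns of path quantifiers.
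\end{abstract}

\section{Introduction}

A distributed protocol is usually designed for a whole family of networks. Given the code of one process and a temporal specification, the parameterized model checking problem (PMCP) asks whether the specification holds on every network in the family. In a token-passing system (TPS) the processes sit on the vertices of a graph, the \emph{topology}, and interact by handing tokens along its edges. Even on rings this problem is undecidable if processes have full control over a value carried by the token~\cite{Suzuki,EN}. Without such control one can often find a \emph{cutoff}, a network size beyond which no new violations appear. This paper determines how much branching a specification may use before cutoffs, and then decidability, are lost.

\head{Previous Results.}
Emerson and Namjoshi~\cite{EN} obtained cutoffs for rings and indexed \starX{CTL}. Clarke et al.~\cite{CTTV} treated arbitrary topologies and \noX{LTL} with $k$ index variables. They also showed that $2$-indexed \noX{CTL} has no cutoff in general.

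Aminof, Jacobs, Khalimov and Rubin~\cite{AJKR} unified the positive results. Their main theorem gives a cutoff for every class of topologies and for $k$-indexed \starX{CTL} with path quantifiers nested at most $d$ deep. It combines a \emph{reduction} from systems to topologies with a \emph{finiteness} theorem: at depth $d$ there are only finitely many types of topologies. They also showed that without a depth bound the PMCP can be undecidable. Aminof and Rubin~\cite{AR} extended the method to several multi-valued tokens, under fairness constraints on the processes. To our knowledge these are the strongest branching-time results for arbitrary topologies. Both bound the nesting of all path quantifiers.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l|l|l}
Nesting of $\pA$ & Nesting of $\pE$ & Cutoff & PMCP & Reference\\\hline
bounded & bounded & always & decidable & \cite{AJKR,AR}\\
bounded & unbounded & \textbf{always} & \textbf{decidable} & Theorem~\ref{thm:main}\\
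unbounded & bounded & not always & \textbf{decidable} & Theorems~\ref{thm:dec}, \ref{thm:neg}\\
unbounded & unbounded & not always & can be undecidable & \cite{CTTV,AJKR}, Theorem~\ref{thm:neg}
\end{tabular}
\smallskip
\caption{Arbitrary classes of topologies, fixed number of index variables.}
\label{tab}
\end{table}

\head{Questions.}
A depth bound treats the path quantifiers $\pA$ and $\pE$ alike. The PMCP does not, since it asks that a formula hold on \emph{all} networks.

\ihead{Question 1.} Do cutoffs survive if one of the two path quantifiers may be nested without bound?

\ihead{Question 2.} Can the PMCP be decidable on all classes of topologies for a fragment that has no cutoff? What happens for the universal fragment \starX{ACTL}?

\ihead{Question 3.} Exactly which restrictions on path quantifiers guarantee cutoffs, and which guarantee decidability?

\head{Our contributions.}
The answers are collected in Table~\ref{tab}. The positive ones hold for systems with several tokens, values and directions, and are new already for a single valueless token.

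\ihead{Answer to Question 1.}
For every class of topologies and all $k,d$, there is a cutoff for the $k$-indexed formulas in which $\pA$ is nested at most $d$ deep (Theorem~\ref{thm:main}). The nesting of $\pE$ is unrestricted, and so is the prefix of index quantifiers. This contains the main theorem of~\cite{AJKR}. Already the level $d=0$, which is all of \starX{ECTL}, lies outside every fragment of bounded depth (Remark~\ref{rem:strict}).

\ihead{Answer to Question 2.}
For every class of topologies and all $k,d$, the PMCP is decidable for the $k$-indexed formulas in which $\pE$ is nested at most $d$ deep (Theorem~\ref{thm:dec}). The level $d=0$ is all of \starX{ACTL}. As in~\cite{AJKR}, the algorithm depends non-effectively on the class, $k$ and $d$.

\ihead{Answer to Question 3.}
Among the fragments defined by subword-closed sets of path-quantifier patterns, no other fragment always has cutoffs or is always decidable (Corollary~\ref{cor:class}). The lower bounds need one index variable and a process with two states.

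\ihead{Technical contributions relative to previous work.}
Our fragments distinguish infinitely many topologies, so they have no finiteness theorem. We construct instead a better-quasi-order on topologies along which their formulas are preserved. The construction (Theorem~\ref{thm:order}) is the core of the paper. It keeps the order as an intersection of two orders, one that falls and one that rises as a token moves through the unobserved processes, and refines them in turn. The passage from topologies to systems (Theorem~\ref{thm:red}) is a one-sided version of the reduction theorems of~\cite{AJKR,AR}. Section~\ref{sec:dec} also uses an adaptation of the markings and contractions of~\cite{AJKR}.

\section{Definitions and Existing Results}

We write $[k]=\{1,\dots,k\}$. Throughout, $T$ is a fixed finite non-empty set of \emph{tokens} and $D$ a fixed finite non-empty set of \emph{directions}.

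\subsection{System Model}

\head{Process Template $P$.}
A template has a set $Q$ of local states and a non-empty set of \emph{values}. Each $q\in Q$ is labeled by a finite set of atoms and \emph{holds} a set $\tk(q)\subseteq T$ of tokens. For each $T'\subseteq T$ there is an initial state $\iota_{T'}$ that holds exactly $T'$. A transition from $q$ to $q'$ is of one of three kinds, where $t\in T$, $\delta\in D$ and $a$ is a value:
\begin{itemize}
\item \emph{internal}, with $\tk(q')=\tk(q)$;
\item $\mathsf{snd}(t,\delta,a)$, with $t\in\tk(q)$ and $\tk(q')=\tk(q)\setminus\{t\}$;
\item $\mathsf{rcv}(t,\delta,a)$, with $t\notin\tk(q)$ and $\tk(q')=\tk(q)\cup\{t\}$.
\end{itemize}
All templates are assumed to be \emph{non-blocking}: for all $q,t,\delta,a$, a finite sequence of internal transitions leads from $q$ to a state that enables $\mathsf{snd}(t,\delta,a)$ if $t\in\tk(q)$, and $\mathsf{rcv}(t,\delta,a)$ otherwise. A process that follows such a sequence \emph{gets ready}. The set of finite templates is $\mathcal P$.

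\head{Topology $G$.}
A topology is a triple $G=(V,E,\init)$ with $V=[n]$ for some $n\ge1$, edges $E\subseteq V\times D\times V$ without self-loops, and a map $\init:T\to V$. A \emph{parameterized topology} $\pG$ is any set of topologies.

\head{Token-Passing System $P^G$.}
A global state is a map $s:V\to Q$ in which every token is held by exactly one vertex. The initial state maps $v$ to $\iota_{\init^{-1}(v)}$. A global transition is either an internal transition of one process, or a \emph{pass}: for some edge $(u,\delta,v)$, token $t$ and value $a$, process $u$ takes a transition $\mathsf{snd}(t,\delta,a)$ and process $v$ takes a transition $\mathsf{rcv}(t,\delta,a)$. The other processes do not move. A \emph{computation} is an infinite path with infinitely many passes.

\head{Relation to Earlier Models.}
The direction-unaware systems of~\cite{AJKR} have one token, one direction and one value. There, every local state has a successor, and every infinite path of $P$ alternates sends and receives forever. Such a template is non-blocking: follow any infinite path up to its first transition that is not internal. Moreover, all infinite paths of $P^G$ are then computations. So that model is a special case of ours.

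For several tokens, non-blocking takes the place of the fairness constraints of~\cite{AR}. We do not claim that the two classes of templates coincide.

\subsection{Indexed Temporal Logics}

A \emph{$k$-indexed formula} has the form $\Phi=\mathsf Q_1x_1\dots\mathsf Q_kx_k.\,\varphi$, where each $\mathsf Q_i\in\{\forall,\exists\}$ ranges over the vertices. The \emph{matrix} $\varphi$ is a state formula of \starX{CTL} in negation normal form:
\[
\varphi::=\ell\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\pE\psi\mid\pA\psi,
\qquad
\psi::=\varphi\mid\psi\wedge\psi\mid\psi\vee\psi\mid\psi\U\psi\mid\psi\Rel\psi .
\]
A literal $\ell$ is $\mathit{true}$, $p_{x_i}$ (process $x_i$ satisfies atom $p$), $x_i=x_j$, $\mathit{edge}(x_i,x_j)$, or the negation of one of these. Equality and edge literals express the guarded index quantifiers of~\cite{AJKR}. The semantics is standard~\cite{BK}, with $\pA$ and $\pE$ ranging over computations. Release $\Rel$ is the dual of $\U$, and $\mathsf G\psi$ abbreviates $\mathit{false}\Rel\psi$. We write $\neg\Phi$ for the normal form of the negation, which exchanges $\pA$ and $\pE$.

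\head{Fragments.}
The path quantifiers on a branch of the syntax tree spell a word over $\{\pA,\pE\}$, called a \emph{pattern} of the formula. The \emph{depth} of a formula is the greatest length of its patterns. Its \emph{$\pA$-depth} is the greatest number of $\pA$'s in a pattern, and its \emph{$\pE$-depth} is defined likewise. We write
\[
\F_k[\le d],\qquad \F_k[\pA\le d],\qquad \F_k[\pE\le d]
\]
for the $k$-indexed formulas of depth, $\pA$-depth and $\pE$-depth at most $d$. The first set is contained in the other two. For example, if $\varphi$ is any formula without $\pA$, then $\forall x\forall y.\,\pA\mathsf G\,\varphi$ has $\pA$-depth $1$.

\subsection{Parameterized Model Checking Problem, Cutoffs, Decidability}

The problem $\PMCP_\pG(\mathcal P,\F)$ asks, given $P\in\mathcal P$ and $\Phi\in\F$, whether $P^G\models\Phi$ for all $G\in\pG$. A number $c$ is a \emph{cutoff} for it if, for all such $P$ and $\Phi$, it suffices to check the $G\in\pG$ with at most $c$ vertices. Model checking a finite system is decidable, also over computations, which form a B\"uchi condition. Hence a problem with a cutoff is decidable.

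\head{Existing Results.}
We state the theorem that we strengthen. It is not used in our proofs.

\begin{theorem}[\cite{AJKR}]\label{thm:old}
For direction-unaware systems with one valueless token, the PMCP for $\F_k[\le d]$ has a cutoff, for all $\pG$, $k$ and $d$.
\end{theorem}

\subsection{Better-Quasi-Orders}

We recall what we need of Nash-Williams' theory; see~\cite{Peq} for an introduction. For an infinite $N\subseteq\mathbb N$, let $[N]^\omega$ be the set of its infinite subsets, and put $X^-=X\setminus\{\min X\}$. An \emph{array} in a set $B$ is a map $f:[N]^\omega\to B$ that is locally constant: each value $f(X)$ is determined by a finite initial segment of $X$. To \emph{restrict} $f$ is to replace $N$ by an infinite subset.

Given a quasi-order $\le$ on $B$, the array $f$ is \emph{bad} if $f(X)\not\le f(X^-)$ for all $X$. The quasi-order is a \emph{better-quasi-order} (bqo) if it has no bad array. We use two published results.

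\begin{theorem}[Partition theorem~\cite{NWseq}]\label{thm:ramsey}
An array with finitely many values has a constant restriction.
\end{theorem}

\begin{theorem}[Minimal bad array lemma~\cite{NWtree,Simpson}, as stated in~\cite{FPS}]\label{thm:mba}
Let $\le$ be a quasi-order that is not a bqo, and let $\le_0$ be a well-founded partial order contained in $\le$. Then there is a bad array $f$ on some $[N]^\omega$ for which there is no bad array $f'$ on any $[N']^\omega$, $N'\subseteq N$, with $f'(X)<_0f(X)$ for all $X\in[N']^\omega$.
\end{theorem}

For $Y,Z\subseteq B$ write $Y\le^\flat Z$ if every element of $Y$ is below an element of $Z$. Write $Y\le^\sharp Z$ if every element of $Z$ is above an element of $Y$, and $Y\le^\natural Z$ if both hold. The next facts are standard (see~\cite{Peq,Marcone}).

\begin{lemma}\label{lem:bqo}
Let $\le$ be a bqo on $B$.
\begin{enumerate}
\item[(a)] Every array $f$ in $B$ has a restriction on which $f(X)\le f(X^-)$ for all $X$.
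\item[(b)] Equality on a finite set is a bqo. So are the pull-back of a bqo along any map, and the intersection of finitely many bqos.
\item[(c)] The relations $\le^\flat$, $\le^\sharp$ and $\le^\natural$ are bqos on the subsets of $B$.
\item[(d)] Every $Y\subseteq B$ has a finite \emph{basis}, i.e., a finite $Y_0\subseteq Y$ with $Y_0\le^\sharp Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Theorem~\ref{thm:ramsey} to the truth value of $f(X)\le f(X^-)$. In (b), use Theorem~\ref{thm:ramsey} for equality, composition for pull-backs, and (a) for intersections.

For (c), let $F$ be a bad array of sets. For $\le^\flat$, pick $f(X)\in F(X)$ that is below no element of $F(X^-)$. For $\le^\sharp$, pick $f(X)\in F(X^-)$ that is above no element of $F(X)$. If the choice depends only on the pair $(F(X),F(X^-))$, then in both cases $f$ is a bad array in $B$. The case of $\le^\natural$ follows from (b).

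If (d) fails, there are $y_0,y_1,\dots\in Y$ with $y_i\not\le y_j$ for all $i<j$, and $X\mapsto y_{\min X}$ is bad.\qed
\end{proof}

\section{Method for Proving Existence of Cutoffs}\label{sec:method}

Fix $k\ge1$. A \emph{marked topology} is a pair $(G,\bar g)$ with $\bar g\in V^k$; entries of $\bar g$ may repeat. We write $P^G|\bar g\models\varphi$ if the matrix $\varphi$ holds in the initial state of $P^G$ when each $x_i$ denotes $g_i$. A quasi-order $\sqsubseteq$ on marked topologies \emph{preserves} $\varphi$ if, for every template $P$,
\[
(G,\bar g)\sqsubseteq(G',\bar g')\ \text{ and }\ P^G|\bar g\models\varphi
\quad\Longrightarrow\quad P^{G'}|\bar g'\models\varphi .
\]

\head{\textsc{Ordering} property for a set $\F$ of $k$-indexed formulas.}
Some bqo on marked topologies preserves the matrix of every formula in $\F$.

\medskip
The \textsc{reduction} and \textsc{finiteness} properties of~\cite{AJKR} together provide such a bqo of a special kind, namely an equivalence with finitely many classes.

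\head{Quantifier trees.}
Let $\Tr_0$ be the set of marked topologies, and let $\Tr_{j+1}$ be the set of finite non-empty subsets of $\Tr_j$. For a $k$-tuple put $\tau(G,\bar g)=(G,\bar g)$, and for $0\le i<k$ put
\[
\tau(G,g_1,\dots,g_i)=\{\tau(G,g_1,\dots,g_i,g):g\in V\}\in\Tr_{k-i}.
\]
In particular $\tau(G)\in\Tr_k$.

Formulas can be evaluated on all of $\Tr_k$, including trees that come from no topology. For a template $P$ and $\Phi=\mathsf Q_1x_1\dots\mathsf Q_kx_k.\,\varphi$, let $U_0=\{(G,\bar g):P^G|\bar g\models\varphi\}$. Let $U_{j+1}$ consist of the $Y\in\Tr_{j+1}$ with $Y\subseteq U_j$ if $\mathsf Q_{k-j}=\forall$, and with $Y\cap U_j\neq\emptyset$ if $\mathsf Q_{k-j}=\exists$. Put $\Mod(P,\Phi)=U_k$. By construction,
\begin{equation}\label{eq:mod}
P^G\models\Phi\iff\tau(G)\in\Mod(P,\Phi).
\end{equation}

\begin{lemma}\label{lem:trees}
If $\F$ has the \textsc{ordering} property, then there is a bqo on $\Tr_k$ in which $\Mod(P,\Phi)$ is upward closed for all $P$ and all $\Phi\in\F$.
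\end{lemma}

\begin{proof}
Start from the given bqo on $\Tr_0$ and apply the operation $\natural$ exactly $k$ times. The result is a bqo by Lemma~\ref{lem:bqo}(c). The set $U_0$ is upward closed by assumption. If $U_j$ is upward closed, then so is $U_{j+1}$: use the $\sharp$ half of the order for $\forall$ and the $\flat$ half for $\exists$.\qed
\end{proof}

\begin{theorem}[\textsc{ordering} $\Longrightarrow$ Cutoffs]\label{thm:method}
If $\F$ has the \textsc{ordering} property, then $\PMCP_\pG(\mathcal P,\F)$ has a cutoff for every $\pG$.
\end{theorem}

\begin{proof}
In the bqo of Lemma~\ref{lem:trees}, the set $\{\tau(G):G\in\pG\}$ has a finite basis $\tau(G_1),\dots,\tau(G_m)$ with $G_i\in\pG$. If $P^{G_i}\models\Phi$ for all $i$, then (\ref{eq:mod}) and upward closure give $P^G\models\Phi$ for all $G\in\pG$. So any bound on the sizes of $G_1,\dots,G_m$ is a cutoff.\qed
\end{proof}

\section{Existence of Cutoffs for Bounded $\pA$-Depth}\label{sec:main}

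Our main result answers Question 1.

\begin{theorem}\label{thm:main}
For every parameterized topology $\pG$, every $k\ge1$ and every $d\ge0$, the problem $\PMCP_\pG(\mathcal P,\F_k[\pA\le d])$ has a cutoff. In particular it is decidable.
\end{theorem}

We establish the \textsc{ordering} property in two parts. A Reduction Theorem shows that it is enough to compare the moves of a single token among the unmarked vertices. An Ordering Theorem provides bqos for this comparison.

\head{The hidden graph.}
In $(G,\bar g)$, the vertices $g_i$ are \emph{visible} and all others are \emph{hidden}. Let $\Gamma=[k]\times D$. The \emph{hidden graph} is the subgraph induced by the hidden vertices, with directions forgotten and with each vertex $v$ labeled by its \emph{exits}
\[
\ex(v)=\{(i,\delta)\in\Gamma:(v,\delta,g_i)\in E\}.
\]
Let $\Hid$ be the disjoint union of the hidden graphs of all marked topologies. We write $u\reach v$ if $\Hid$ has a path, possibly of length $0$, from $u$ to $v$.

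A \emph{run} from $v\in\Hid$ is a path in $\Hid$ that starts at $v$, together with a \emph{tag}. An infinite path has tag $\infty$. The tag of a finite path is either $\mathit{stop}$ or an exit of its last vertex. Every run visits finitely many distinct vertices.

Let $[v]$ be the strongly connected component of $v$ in $\Hid$. We use three attributes, each of which depends only on $[v]$:
\begin{itemize}
\item $\sig(v)$ is the set of tags of the runs from $v$ that stay in $[v]$;
\item $\out(v)$ is the set of vertices outside $[v]$ that have an edge from $[v]$;
\item the \emph{height} $h(v)$ is the largest number of changes of component on a path from $v$.
\end{itemize}
Note that $h(u)<h(v)$ for $u\in\out(v)$.

\head{Matchings.}
Let $a_0a_1\dots$ and $b_0b_1\dots$ be finite or infinite sequences, and let $S$ be a relation. An \emph{$S$-matching} of them is a list of index pairs such that:
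\begin{enumerate}
\item[i)] the list starts with $(0,0)$, and each further pair arises from its predecessor by adding $1$ to one or both coordinates;
\item[ii)] every index of either sequence occurs in the corresponding coordinate;
\item[iii)] $a_i\mathrel Sb_j$ for every listed pair $(i,j)$.
\end{enumerate}
This is the familiar stuttering correspondence~\cite{BCG}. Two runs are \emph{$S$-matched} if they have the same tag and an $S$-matching.

A pair $(v,w)$ of vertices of $\Hid$ is \emph{$S$-forth} if every run from $v$ is $S$-matched with some run from $w$. It is \emph{$S$-back} if for every run $\sigma$ from $w$ some run from $v$ is $S$-matched with $\sigma$.

\head{From vertices to marked topologies.}
The \emph{frame} of $(G,\bar g)$ consists of the sets
\[
\{(i,j):g_i=g_j\},\qquad\{(i,\delta,j):(g_i,\delta,g_j)\in E\},\qquad\{(t,i):\init(t)=g_i\}.
\]
There are finitely many frames. For $(i,\delta)\in\Gamma$, let $\In_{i,\delta}(G,\bar g)$ be the set of hidden $v$ with $(g_i,\delta,v)\in E$. For $t\in T$, let $\In_t(G,\bar g)$ be $\{\init(t)\}$ if that vertex is hidden, and $\emptyset$ otherwise.

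For a quasi-order $R$ on $\Hid$, define $(G,\bar g)\sqsubseteq_R(G',\bar g')$ if the frames are equal and
\[
\In_\gamma(G,\bar g)\mathrel{R^\natural}\In_\gamma(G',\bar g')\qquad\text{for all }\gamma\in\Gamma\cup T .
\]
If $R$ is a bqo, then so is $\sqsubseteq_R$, by Lemma~\ref{lem:bqo}(b,c).

\subsection{Reduction Theorem}

Part (a) of the next theorem is used in this section, and part (b) in Section~\ref{sec:dec}.

\begin{theorem}[Reduction]\label{thm:red}
Let $R_0\supseteq R_1\supseteq\cdots$ be quasi-orders on $\Hid$ such that, for all $e\ge1$, every pair in $R_e$ is $R_{e-1}$-back. Let $d\ge0$.
\begin{enumerate}
\item[(a)] If, for all $e\ge0$, every pair in $R_e$ is $R_e$-forth, then $\sqsubseteq_{R_d}$ preserves all matrices of $\pA$-depth at most $d$.
\item[(b)] If, for all $e\ge1$, every pair in $R_e$ is $R_{e-1}$-forth, then $\sqsubseteq_{R_d}$ preserves all matrices of depth at most $d$.
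\end{enumerate}
\end{theorem}

Fix a template $P$ and marked topologies $(G,\bar g)$, $(G',\bar g')$ with equal frames. For a relation $S$ on $\Hid$ and global states $s$ of $P^G$ and $s'$ of $P^{G'}$, write $s\mathrel{\tilde S}s'$ if
\begin{itemize}
\item $s(g_i)=s'(g'_i)$ for all $i$, so that the same tokens are at hidden vertices in $s$ and $s'$; and
\item for each such token, its holder in $s$ is $S$-related to its holder in $s'$.
\end{itemize}
Nothing else is required of the local states of hidden processes.

\begin{lemma}[Lifting]\label{lem:lift}
Let $R\subseteq S$, $(G,\bar g)\sqsubseteq_R(G',\bar g')$ and $s\mathrel{\tilde R}s'$.
\begin{enumerate}
\item[(i)] If every pair in $R$ is $S$-forth, then every computation from $s$ has an $\tilde S$-matching with some computation from $s'$.
\item[(ii)] If every pair in $R$ is $S$-back, then for every computation $\pi'$ from $s'$, some computation from $s$ has an $\tilde S$-matching with $\pi'$.
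\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is part (i) with the two systems exchanged and $R,S$ replaced by their converses. To prove (i), let $\pi$ be a computation from $s$.

An \emph{excursion} of a token $t$ is a maximal interval of $\pi$ in which $t$ is at hidden vertices. The vertices it visits form a run $\rho$. The tag is $(i,\delta)$ if the excursion ends with a pass to $g_i$ in direction $\delta$ (fix one such $i$). It is $\mathit{stop}$ if $t$ eventually rests forever, and $\infty$ otherwise.

Let $v$ be the first vertex of $\rho$. We choose a hidden vertex $w$ of $G'$ with $v\mathrel Rw$. If the excursion begins in $s$, let $w$ be the holder of $t$ in $s'$. Otherwise $t$ arrived along an edge $(g_i,\delta,v)$, and the definition of $\sqsubseteq_R$ provides such a $w$ in $\In_{i,\delta}(G',\bar g')$. Since $(v,w)$ is $S$-forth, we can fix a run $\sigma$ from $w$ with the tag of $\rho$, and an $S$-matching of $\rho$ with $\sigma$. We do this for every excursion.

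We now build $\pi'$ from $s'$, going through the transitions of $\pi$ in order. The invariant is that visible processes have equal local states in the two systems, and that the two positions of each hidden token are given by the current pair in the matching of its excursion. The invariant implies that the current global states are $\tilde S$-related.

Since $P$ is non-blocking, a token can be moved along any edge between hidden vertices of $G'$: the two endpoints get ready and then perform the pass. Call this a \emph{push}. It changes no visible process and moves no other token. The next transition of $\pi$ is treated as follows.
\begin{enumerate}
\item \emph{An internal transition of a hidden process.} We do not extend $\pi'$.
\item \emph{A transition of visible processes only.} We copy it, which is possible because the frames are equal.
\item \emph{A pass of $t$ from $g_i$ to a hidden vertex.} The vertex $w$ chosen for the new excursion gets ready to receive $t$ with the same direction and value. Then $g'_i$ passes $t$ to $w$, using the same local transition as $g_i$.
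\item \emph{A pass of $t$ between hidden vertices.} We push $t$ along $\sigma$ as long as the next step of the matching advances only the second coordinate. The step after that advances the first coordinate. If it also advances the second, we push $t$ once more and align this pass with the pass in $\pi$.
\item \emph{A pass of $t$ from a hidden vertex to $g_i$}, where $(i,\delta)$ is the tag of $\rho$. The remaining steps of the matching advance only the second coordinate, and we push $t$ accordingly to the last vertex of $\sigma$. That vertex has exit $(i,\delta)$. It gets ready and passes $t$ to $g'_i$ with the same value, and $g'_i$ uses the same local transition as $g_i$.
\end{enumerate}
Each transition of $\pi$ adds finitely many transitions to $\pi'$, and the invariant holds at all intermediate states.

If infinitely many passes of $\pi$ involve a visible process, the same is true of $\pi'$. Otherwise some excursion has tag $\infty$. Its matching is traversed completely and its run $\sigma$ is infinite, so there are infinitely many pushes. In both cases $\pi'$ is a computation, and the pairs of current positions form an $\tilde S$-matching of $\pi$ with $\pi'$.\qed
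\end{proof}

\begin{lemma}\label{lem:ltl}
Let $\pi,\pi'$ have an $\tilde S$-matching, and let $\psi$ be a path formula. Suppose that, whenever $s\mathrel{\tilde S}s'$, every maximal state subformula of $\psi$ that holds in $s$ holds in $s'$. Then $\pi\models\psi$ implies $\pi'\models\psi$.
\end{lemma}

\begin{proof}
We show by induction on $\psi$ that, for every listed pair $(i,j)$, truth at position $i$ of $\pi$ implies truth at position $j$ of $\pi'$. State formulas and Boolean connectives are immediate.

Let $\psi_1\U\psi_2$ hold at $i$, with $\psi_2$ true at $i'\ge i$ and $\psi_1$ true on $[i,i')$. Take the first listed pair $(i',j')$ with first coordinate $i'$ that is not before $(i,j)$. Then $\psi_2$ holds at $j'$. Each position in $[j,j')$ is paired with a position in $[i,i')$, so $\psi_1$ holds there.

For $\psi_1\Rel\psi_2$, apply the same argument from $\pi'$ to $\pi$ to the negation $\neg\psi_1\U\neg\psi_2$.\qed
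\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:red}.}
Let $(G,\bar g)\sqsubseteq_{R_d}(G',\bar g')$. Then the same holds for every $R_e$ with $e\le d$. For (a), we prove the following by induction on the state formula $\varphi$:
\begin{quote}
if $\varphi$ has $\pA$-depth at most $e\le d$, $s\mathrel{\tilde R_e}s'$ and $s\models\varphi$, then $s'\models\varphi$.
\end{quote}
Literals depend only on the frame and the visible local states. Boolean connectives are immediate.

Let $\varphi=\pE\psi$, with witness $\pi$ from $s$. Lemma~\ref{lem:lift}(i) gives a computation $\pi'$ from $s'$ and an $\tilde R_e$-matching of $\pi$ with $\pi'$. The state subformulas of $\psi$ have $\pA$-depth at most $e$. So $\pi'\models\psi$ by induction and Lemma~\ref{lem:ltl}.

Let $\varphi=\pA\psi$, so that $e\ge1$, and let $\pi'$ be any computation from $s'$. Lemma~\ref{lem:lift}(ii) gives $\pi$ from $s$ and an $\tilde R_{e-1}$-matching of $\pi$ with $\pi'$. We have $\pi\models\psi$, and the state subformulas of $\psi$ have $\pA$-depth at most $e-1$. Again $\pi'\models\psi$.

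The two initial states are $\tilde R_d$-related, by the condition on frames and on the sets $\In_t$. This proves (a). For (b), use depth in place of $\pA$-depth. The only change is that in the case $\pE\psi$ both the matching and the subformulas drop to level $e-1$.\qed

\subsection{Ordering Theorem}

\begin{theorem}[Ordering]\label{thm:order}
There are bqos $R_0\supseteq R_1\supseteq\cdots$ on $\Hid$ such that every pair in $R_e$ is $R_e$-forth and, if $e\ge1$, also $R_{e-1}$-back.
\end{theorem}

\paragraph{Proof Idea.}
A token loses options as it moves through the hidden graph. This works against existential formulas and in favor of universal ones, and we track the two effects separately. A quasi-order $\le$ on $\Hid$ is \emph{falling} if $u\reach v$ implies $v\le u$. It is \emph{rising} if $u\reach v$ implies $u\le v$. In both cases the vertices of a component are equivalent.

Each $R_e$ is the intersection of a falling and a rising bqo. We obtain the forth condition by refining the falling one, and the back condition by refining the rising one. In Lemmas~\ref{lem:forth}--\ref{lem:back}, $\lef$ is a falling bqo and $\ler$ is a rising bqo.

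\begin{lemma}[Forth step]\label{lem:forth}
There is a falling bqo $\lefp$ contained in $\lef$ such that, for $S={\lefp}\cap{\ler}$, every pair in $S$ is $S$-forth.
\end{lemma}

\begin{proof}
Define $v\trianglelefteq w$ and $v\lefp w$ together, by recursion on $h(v)$:
\begin{itemize}
\item $v\trianglelefteq w$ if $v\lef w$, $v\ler w$, $\sig(v)=\sig(w)$, and for every $v_1\in\out(v)$ there is $w_1\in\out(w)$ with $v_1\lefp w_1$ and $v_1\ler w_1$;
\item $v\lefp w$ if $v\trianglelefteq w'$ for some $w'$ with $w\reach w'$.
\end{itemize}
Both relations depend only on the components of their arguments. If $v\lefp w$, then $v\lef w'\lef w$, so $\lefp$ is contained in $\lef$.

\ihead{The relation $\lefp$ is a falling quasi-order.}
By induction on height, $\trianglelefteq$ and $\lefp$ are reflexive. Hence $w\reach w'$ implies $w'\lefp w$. Next,
\begin{equation}\label{eq:down}
v\lefp w\ \text{ and }\ v\reach v'\quad\Longrightarrow\quad v'\lefp w .
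\end{equation}
It suffices to check this for $v'\in[v]$, where it is trivial, and for $v'\in\out(v)$. In the latter case take $w'$ with $w\reach w'$ and $v\trianglelefteq w'$. Then $v'\lefp w_1$ for some $w_1\in\out(w')$, and $w\reach w_1$ gives $v'\lefp w$.

We prove that $u\lefp v\lefp w$ implies $u\lefp w$ by induction on $h(u)$. Take $v'$ with $v\reach v'$ and $u\trianglelefteq v'$. By (\ref{eq:down}) there is $w'$ with $w\reach w'$ and $v'\trianglelefteq w'$. Then $u\trianglelefteq w'$: the first three conditions are transitive, and the last follows from the induction hypothesis for the vertices in $\out(u)$.

\ihead{It is a bqo.}
Suppose not. Let $v<_0w$ mean that $w\reach v$ and $v\notin[w]$. The reflexive closure of $<_0$ is a well-founded partial order contained in $\lefp$. Let $f$ be a minimal bad array for $\lefp$, as in Theorem~\ref{thm:mba}. By Lemma~\ref{lem:bqo}(a,b) we may restrict $f$ so that, for all $X$,
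\[
f(X)\lef f(X^-),\qquad f(X)\ler f(X^-),\qquad\sig(f(X))=\sig(f(X^-)).
\]
As $f$ is bad, $f(X)\trianglelefteq f(X^-)$ fails, and only the last condition can be responsible. So there is $f'(X)\in\out(f(X))$ that is $S$-related to no vertex of $\out(f(X^-))$. Choose it as a function of the pair $(f(X),f(X^-))$, so that $f'$ is an array.

Since $f'(X^-)\in\out(f(X^-))$, we never have $f'(X)\mathrel Sf'(X^-)$. Restrict once more so that $f'(X)\ler f'(X^-)$ for all $X$. Then $f'$ is bad for $\lefp$. But $f'(X)<_0f(X)$ for all $X$, which contradicts the minimality of $f$.

\ihead{The forth condition.}
Let $v\mathrel Sw$ and let $\rho$ be a run from $v$. We use induction on $h(v)$. Take $w'$ with $w\reach w'$ and $v\trianglelefteq w'$, and let
\[
Z=\{z:w\reach z\reach w'\}\supseteq[w'].
\]
Every $z\in Z$ satisfies $v\lefp z$ by definition, and $v\ler w\ler z$ because $\ler$ is rising. Thus every vertex of $[v]$ is $S$-related to every vertex of $Z$.

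If $\rho$ stays in $[v]$, its tag is in $\sig(v)=\sig(w')$. So some run from $w$ stays in $Z$ and has the same tag. The two runs are both finite or both infinite, and all pairs of their vertices are in $S$. Hence they are $S$-matched.

Otherwise $\rho=\rho_0\rho_1$, where $\rho_0$ is a finite path in $[v]$ and $\rho_1$ is a run from some $v_1\in\out(v)$. Take $w_1\in\out(w')$ with $v_1\mathrel Sw_1$, and a path $\sigma_0$ in $Z$ from $w$ to a predecessor of $w_1$. By induction, $\rho_1$ is $S$-matched with a run $\sigma_1$ from $w_1$. The paths $\rho_0$ and $\sigma_0$ have an $S$-matching as above. Concatenating the two matchings shows that $\rho$ is $S$-matched with $\sigma_0\sigma_1$.\qed
\end{proof}

For the back step we need to compare runs by a bqo. The next lemma shows that it is enough to compare their vertex sets. Write $V(\rho)$ for the set of vertices of a run $\rho$.

\begin{lemma}\label{lem:paths}
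Let $S={\lef}\cap{\ler}$. If the runs $\rho,\sigma$ have the same tag and $V(\rho)\mathrel{S^\natural}V(\sigma)$, then they are $S$-matched.
\end{lemma}

\begin{proof}
First let $\rho=u_0\dots u_m$ and $\sigma=v_0\dots v_n$ be finite. Put
\[
I=\{(i,j):u_i\lef v_j\},\qquad J=\{(i,j):u_i\ler v_j\}.
\]
The set $I$ is closed under increasing $i$ and decreasing $j$. The set $J$ is closed under decreasing $i$ and increasing $j$. Call the pairs in $I\cap J$ \emph{good}. By assumption, every $i$ and every $j$ occurs in a good pair.

A good pair $(0,j)$ shows $(0,0)\in I$, and a good pair $(i,0)$ shows $(0,0)\in J$. So $(0,0)$ is good. It remains to show that from every good pair $(i,j)\neq(m,n)$ one can step to another good pair.
\begin{itemize}
\item If $j=n$, then $(i+1,n)\in I$, and a good pair $(i+1,j')$ shows $(i+1,n)\in J$.
\item If $i=m$, then $(m,j+1)\in J$, and a good pair $(i',j+1)$ shows $(m,j+1)\in I$.
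\item Otherwise $(i+1,j)\in I$ and $(i,j+1)\in J$. Suppose that neither is good, so $(i+1,j)\notin J$ and $(i,j+1)\notin I$. A good pair $(i+1,j')$ must then have $j'>j$, which gives $(i+1,j+1)\in I$. A good pair $(i',j+1)$ must have $i'>i$, which gives $(i+1,j+1)\in J$. So $(i+1,j+1)$ is good.
\end{itemize}

If the runs are infinite, take finite prefixes that contain all their vertices, and match these as above. After its prefix, each run stays in the component of the last vertex of the prefix. The two last vertices are $S$-related, hence so are all later pairs of vertices. Continue by advancing both coordinates forever.\qed
\end{proof}

\begin{lemma}[Back step]\label{lem:back}
Let $S={\lef}\cap{\ler}$. There is a rising bqo $\lerp$ contained in $\ler$ such that every pair in ${\lef}\cap{\lerp}$ is $S$-back.
\end{lemma}

\begin{proof}
For runs, write $\rho\preceq\sigma$ if the tags are equal and $V(\rho)\mathrel{S^\natural}V(\sigma)$. Let $\mathrm{Runs}(v)$ be the set of all runs that start at a vertex reachable from $v$. Define
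\[
v\lerp w\iff\mathrm{Runs}(v)\preceq^\sharp\mathrm{Runs}(w).
\]
By Lemma~\ref{lem:bqo}(b,c), $\preceq$ and $\lerp$ are bqos. The latter is rising, since $u\reach v$ implies $\mathrm{Runs}(v)\subseteq\mathrm{Runs}(u)$.

Let $v\lerp w$ and let $\sigma$ be a run from $w$. There is a run $\rho\preceq\sigma$ from some $v'$ with $v\reach v'$. By Lemma~\ref{lem:paths}, $\rho$ is $S$-matched with $\sigma$, and in particular $v'\mathrel Sw$. Hence $v\ler v'\ler w$. Since at least one run from $w$ exists, this shows that $\lerp$ is contained in $\ler$.

Suppose in addition that $v\lef w$. Every vertex $u$ on a path from $v$ to $v'$ satisfies $u\lef v\lef w$ and $u\ler v'\ler w$, that is, $u\mathrel Sw$. Prefix $\rho$ with such a path, and pair all new positions with position $0$ of $\sigma$. This gives a run from $v$ that is $S$-matched with $\sigma$.\qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:order}.}
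The total relation on $\Hid$ is a bqo that is both falling and rising. Let $\ler^0$ be the total relation, and obtain $\lef^0$ by applying Lemma~\ref{lem:forth} to two copies of it. Given $\lef^e$ and $\ler^e$, apply Lemma~\ref{lem:back} to them to obtain $\ler^{e+1}$. Then apply Lemma~\ref{lem:forth} to $\lef^e$ and $\ler^{e+1}$ to obtain $\lef^{e+1}$.

Put $R_e={\lef^e}\cap{\ler^e}$. These are bqos, they decrease with $e$, and every pair in $R_e$ is $R_e$-forth by Lemma~\ref{lem:forth}. Since $R_{e+1}\subseteq{\lef^e}\cap{\ler^{e+1}}$, every pair in $R_{e+1}$ is $R_e$-back by Lemma~\ref{lem:back}.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Take the $R_e$ of Theorem~\ref{thm:order}. The relation $\sqsubseteq_{R_d}$ is a bqo, and by Theorem~\ref{thm:red}(a) it preserves all matrices of $\pA$-depth at most $d$. So $\F_k[\pA\le d]$ has the \textsc{ordering} property, and Theorem~\ref{thm:method} applies.\qed

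\section{Decidability for Bounded $\pE$-Depth}\label{sec:dec}

We turn to Question 2. The fragments in this section have no cutoff in general (Theorem~\ref{thm:neg}).

\begin{theorem}\label{thm:dec}
For every parameterized topology $\pG$, every $k\ge1$ and every $d\ge0$, the problem $\PMCP_\pG(\mathcal P,\F_k[\pE\le d])$ is decidable. In particular, the PMCP for $k$-indexed \starX{ACTL} is decidable on every $\pG$.
\end{theorem}

\paragraph{Proof Idea.}
A cutoff summarizes $\pG$ by finitely many of its members. Here we summarize it by finitely many specifications. The violations of a specification form an upward closed subset of $\Tr_k$. We deduce that finitely many pairs $(P,\Phi)$ that are valid on $\pG$ entail all the others. It remains to decide entailment on $\Tr_k$. For this we need an effective form of the finiteness theorem of~\cite{AJKR} for our model, which we prove first.

\head{Marking $\mu_r$.}
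Let $\mu_0$ be constant on $\Hid$. For a run $\rho$, take the sequence of $\mu_r$-values of its vertices, and collapse each maximal block of equal letters, finite or infinite, to one letter. Call the result $\mathrm{word}_r(\rho)$, and put
\[
\mu_{r+1}(v)=\{(\mathrm{word}_r(\rho),\mathrm{tag}(\rho)):\rho\text{ is a run from }v\}.
\]
All words in $\mu_{r+1}(v)$ begin with $\mu_r(v)$, so $\mu_{r+1}(v)$ determines $\mu_r(v)$. Let $n_0=1$ and $n_{r+1}=2^{(|\Gamma|+2)(n_r+1)^{n_r}}$.

\begin{lemma}\label{lem:mark}
For every $r\ge0$:
\begin{enumerate}
\item[(a)] if $u\reach v\reach w$ and $\mu_r(u)=\mu_r(w)$, then $\mu_r(v)=\mu_r(u)$;
\item[(b)] $\mu_r$ takes at most $n_r$ values;
\item[(c)] $\mu_r(v)$ is determined by $\sig(v)$ and the set $\{\mu_r(u):u\in\out(v)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $r=0$ is trivial. Assume the statements for $r$.

(a) If $\mu_{r+1}(u)=\mu_{r+1}(w)$, then $\mu_r(u)=\mu_r(w)$, so $\mu_r$ is constant on all paths from $u$ to $w$. Prefixing runs with parts of such paths gives $\mu_{r+1}(w)\subseteq\mu_{r+1}(v)\subseteq\mu_{r+1}(u)$. Thus all three sets are equal.

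(b) By (a) for $r$, no letter occurs twice in $\mathrm{word}_r(\rho)$. So there are at most $(n_r+1)^{n_r}$ words, and there are $|\Gamma|+2$ tags.

(c) The given data determine $c=\mu_r(v)$ by induction, and $\mu_r$ is constant on $[v]$ by (a) for $r$. The runs that stay in $[v]$ contribute the pairs $(c,\theta)$ with $\theta\in\sig(v)$. The other runs contribute the pairs $(z',\theta)$, where $(z,\theta)\in\mu_{r+1}(u)$ for some $u\in\out(v)$, and $z'$ is the collapse of the word $cz$.\qed
\end{proof}

\begin{lemma}[Contraction]\label{lem:small}
For every marked topology $(G,\bar g)$ and every $r$ there is $(G',\bar g')$ with at most $k+2n_r$ vertices such that, for all $P$ and all matrices $\varphi$ of depth at most $r$,
\[
P^G|\bar g\models\varphi\iff P^{G'}|\bar g'\models\varphi .
\]
\end{lemma}

\begin{proof}
Write $u\equiv_ev$ if $\mu_e(u)=\mu_e(v)$. Two runs with the same $\mathrm{word}_e$ and the same tag are $\equiv_e$-matched, block by block. So every pair in $\equiv_{e+1}$ is $\equiv_e$-forth and $\equiv_e$-back. By Theorem~\ref{thm:red}(b), and because $\sqsubseteq_{\equiv_r}$ is symmetric, it suffices to find a small $(G',\bar g')$ with $(G,\bar g)\sqsubseteq_{\equiv_r}(G',\bar g')$.

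For each value $c$ that $\mu_r$ takes on the hidden vertices of $G$, choose such a vertex $v_c$ of least height with $\mu_r(v_c)=c$. The topology $G'$ keeps the visible vertices of $G$, the edges between them, and the tokens that start on them. In addition:
\begin{itemize}
\item it has a hidden vertex $c$ for each value $c$, with an edge $(c,\delta,g_i)$ for every exit $(i,\delta)\in\sig(v_c)$;
\item it has an edge from $c$ to $\mu_r(u)$ for every $u\in\out(v_c)$;
\item if $\infty\in\sig(v_c)$, it has a further vertex $c^\circ$ with edges from and to $c$;
\item each edge $(g_i,\delta,v)$ of $G$ with $v$ hidden becomes $(g_i,\delta,\mu_r(v))$, and a token that starts at a hidden vertex $v$ starts at $\mu_r(v)$.
\end{itemize}
Edges between hidden vertices get arbitrary directions.

Along an edge of the second kind, $h(v_c)$ strictly decreases, so these edges form an acyclic graph. Hence $\sig(c)=\sig(v_c)$ and $\out(c)=\{\mu_r(u):u\in\out(v_c)\}$. By Lemma~\ref{lem:mark}(c) and induction on $h(v_c)$, the vertex $c$ of $G'$ has marking $c$. The frame is unchanged, and each set $\In_\gamma$ is replaced by its image under $\mu_r$. So the two marked topologies are related as required.\qed
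\end{proof}

\begin{lemma}\label{lem:entail}
Given templates $P,P_1,\dots,P_m\in\mathcal P$ and $k$-indexed formulas $\Psi,\Psi_1,\dots,\Psi_m$, it is decidable whether $\Mod(P,\Psi)\subseteq\bigcup_i\Mod(P_i,\Psi_i)$.
\end{lemma}

\begin{proof}
Let $r$ bound the depths of the formulas. In an element of $\Tr_k$, replace every leaf by the marked topology given by Lemma~\ref{lem:small}. This does not change membership in any of the sets concerned. So it suffices to test the inclusion on trees whose leaves have at most $k+2n_r$ vertices. There are finitely many such trees, and they can be listed. Membership of each is decided by model checking the finite systems at its leaves.\qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:dec}.}
Call a pair $(P,\Psi)\in\mathcal P\times\F_k[\pA\le d]$ \emph{void} if no $G\in\pG$ satisfies $P^G\models\Psi$. If $\Phi\in\F_k[\pE\le d]$, then $\neg\Phi\in\F_k[\pA\le d]$, and $(P,\Phi)$ is a positive instance exactly if $(P,\neg\Phi)$ is void.

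Let $Z\subseteq\Tr_k$ be the union of the sets $\Mod(P,\Psi)$ over all void pairs. By (\ref{eq:mod}), $Z$ contains no $\tau(G)$ with $G\in\pG$. Therefore
\[
(P,\Psi)\text{ is void}\iff\Mod(P,\Psi)\subseteq Z .
\]

By Section~\ref{sec:main} and Lemma~\ref{lem:trees}, $\Tr_k$ carries a bqo in which all the sets $\Mod(P,\Psi)$ with $\Psi\in\F_k[\pA\le d]$ are upward closed. Take a finite basis of $Z$. For each basis element, choose a void pair $(P_i,\Psi_i)$ such that $\Mod(P_i,\Psi_i)$ contains it. Then $Z=\bigcup_i\Mod(P_i,\Psi_i)$.

The finitely many pairs $(P_i,\Psi_i)$ depend only on $\pG$, $k$ and $d$, and we build them into the algorithm. On input $(P,\Phi)$, it uses Lemma~\ref{lem:entail} to test whether $\Mod(P,\neg\Phi)\subseteq Z$.\qed

\section{There are No Cutoffs for Unbounded $\pA$-Depth}\label{sec:neg}

In this section there is one token, one direction and one value. Let $P_0$ be the template with two states that only sends and receives, and let the atom $\tok$ label the state that holds the token. A global state of $P_0^G$ is just the position of the token. The next theorem sharpens the negative results of~\cite{CTTV,AJKR} for $2$-indexed \noX{CTL}. As in~\cite{CTTV}, the idea is to measure the length of a chain by nested formulas.

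\begin{theorem}\label{thm:neg}
There are decidable sets $\pG$ and $\pH$ of strongly connected topologies such that:
\begin{enumerate}
\item on $\pG$, the PMCP for $P_0$ and the $1$-indexed \noX{CTL} formulas with all patterns in $\pA^*$ has no cutoff;
\item on $\pH$, the PMCP for $P_0$ and the $1$-indexed \noX{CTL} formulas with all patterns in $\pA^*\cup\pE^*$ is undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\ge1$ and $m\ge0$, the topology $G_{n,m}$ has initial vertex $g$ and consists of
\begin{itemize}
\item a path $g\to u_1\to\dots\to u_m\to v_n\to v_{n-1}\to\dots\to v_1$;
\item an edge $v_i\to g$ for every odd $i\le n$;
\item a vertex $w_i$ with edges $v_i\to w_i\to v_i$ for every even $i\le n$.
\end{itemize}
Give $g$ level $0$, give $v_i$ and $w_i$ level $i$, and give $u_1,\dots,u_m$ level $n$. Only the edge that leaves $g$ increases the level. Define
\[
\theta_1=\neg\tok_x,\qquad
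\theta_j=\begin{cases}
\pE\mathsf G\,\theta_{j-1}&j\ge2\text{ even},\\
\neg\tok_x\wedge\pE(\theta_{j-1}\U\tok_x)&j\ge3\text{ odd}.
\end{cases}
\]

We claim that, when $x$ denotes $g$, the formula $\theta_j$ holds exactly when the token is at level at least $j$. This is clear for $j=1$.

Let $j$ be even. An infinite path that stays at levels $\ge j-1$ avoids $g$. So it ends in a cycle $v_iw_i$ with $i$ even, and hence $i\ge j$. Conversely, from any level $\ge j$ the token can descend to $v_j$ and cycle there.

Let $j\ge3$ be odd. A path that starts outside $g$ and stays at levels $\ge j-1$ until it enters $g$ does so from some $v_i$ with $i$ odd, and hence $i\ge j$. Conversely, from any level $\ge j$ the token can descend to $v_j$ and then enter $g$. This proves the claim.

Put $\chi_j=\pE(\tok_x\U\theta_j)$. The only successor of $g$ has level $n$. So, when $x$ denotes $g$, the formula $\chi_j$ holds initially if and only if $n\ge j$. When $x$ denotes any other vertex, $\neg\tok_x$ holds initially. Therefore, on $G_{n,m}$,
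\begin{align*}
\Phi_j&=\forall x.\ \neg\tok_x\vee\neg\chi_j&&\text{holds iff }n<j,\\
\Phi'_j&=\forall x.\ \neg\tok_x\vee\neg\chi_j\vee\chi_{j+1}&&\text{holds iff }n\neq j.
\end{align*}
The patterns of $\Phi_j$ lie in $\pA^*$, and those of $\Phi'_j$ lie in $\pA^*\cup\pE^*$.

For part 1, let $\pG=\{G_{n,0}:n\ge1\}$. For every $c$, the formula $\Phi_{c+1}$ holds on all members with at most $c$ vertices, and fails on $G_{c+1,0}$.

For part 2, let $\pH$ contain $G_{n,m}$ if the $n$-th Turing machine halts on the empty input after exactly $m$ steps. This set is decidable, since $n$ and $m$ are bounded by the number of vertices. The formula $\Phi'_j$ holds on all of $\pH$ if and only if the $j$-th machine does not halt.\qed
\end{proof}

\begin{remark}\label{rem:strict}
The formulas $\neg\Phi_j$ belong to $\F_1[\pA\le0]$, and with the template $P_0$ they separate all the topologies $G_{n,0}$ from each other. By Lemma~\ref{lem:small} and (\ref{eq:mod}), each $\F_k[\le r]$ separates the topologies into finitely many classes. So $\F_1[\pA\le0]$ is not contained in any $\F_k[\le r]$, even up to logical equivalence. Thus Theorem~\ref{thm:main} is strictly stronger than Theorem~\ref{thm:old}, and it concerns logics for which the \textsc{finiteness} property is false.
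\end{remark}

We can now answer Question 3. For $W\subseteq\{\pA,\pE\}^*$, let $\F_k[W]$ be the set of $k$-indexed formulas all of whose patterns lie in $W$.

\begin{corollary}\label{cor:class}
Let $k\ge1$, and let $W$ be closed under deleting letters.
\begin{enumerate}
\item $\PMCP_\pG(\mathcal P,\F_k[W])$ has a cutoff for every $\pG$ if and only if the number of $\pA$'s in the words of $W$ is bounded.
\item It is decidable for every $\pG$ if and only if the number of $\pA$'s or the number of $\pE$'s in the words of $W$ is bounded.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency follows from Theorems~\ref{thm:main} and~\ref{thm:dec}. If the number of $\pA$'s is unbounded, then $W\supseteq\pA^*$, and similarly for $\pE$. So necessity follows from Theorem~\ref{thm:neg}, after adding dummy index quantifiers.\qed
\end{proof}

\section{Extensions and Limits}

Sections~\ref{sec:method} and~\ref{sec:main} never use that $P$ is finite. Hence the cutoff of Theorem~\ref{thm:main} is also valid for infinite-state templates. Separate sending and receiving directions are covered by letting $D$ be a product of two sets. Three limits should be noted.
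\begin{enumerate}
\item The non-blocking assumption cannot be dropped. If processes may refuse directions, the PMCP is undecidable for $1$-indexed \noX{LTL} on bi-directional rings~\cite{AJKR}.
\item We give no way to compute the cutoff, or the algorithm of Theorem~\ref{thm:dec}, from $k$ and $d$. In general none exists. Both families of fragments contain $k$-indexed \noX{LTL} for $d=1$, and for some decidable $\pG$ the PMCP for \noX{LTL} is undecidable when $k$ is part of the input~\cite{AJKR}.
\item Path quantifiers range over all computations. We do not treat the variant in which they range only over paths on which every process receives a token infinitely often.
\end{enumerate}

\section{Related work}

The closest results are those of~\cite{EN,CTTV,AJKR,AR}, discussed in the introduction. Aminof et al.~\cite{AKRSV} obtain decidability and computable cutoffs for classes of topologies that are generated by suitable monadic second-order formulas and graph operations. Their results are effective and restrict the class, whereas ours are not effective and allow any class. Jacobs, Sakr and Zimmermann~\cite{JSZ} prove cutoffs for token-passing systems and a quantitative linear-time logic.

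Lemma~\ref{lem:forth} is a relative of Kruskal's tree theorem~\cite{Kruskal}, and its proof follows the minimal bad array method of Nash-Williams and Laver~\cite{NWtree,Laver}. At level $0$ the order is essentially the homomorphism order on labeled forests studied by Hertling and Selivanov; see~\cite{Selivanov}. At higher levels a matching also constrains the vertices that such an embedding skips, much as Friedman's gap condition does~\cite{Kriz}. In our setting the constraint is met because one of the two orders rises along paths.

We work with bqos because the operation $\sharp$ does not preserve well-quasi-orders~\cite{Rado,Marcone}. Abdulla and Nyl\'en~\cite{AN} brought bqos into verification for the same reason, to ensure termination of symbolic reachability. Delzanno, Sangnier and Zavattaro~\cite{DSZ} decide safety of broadcast networks using a well-quasi-order on graphs with bounded paths. Proving decidability from a finite basis that one cannot compute is familiar from graph minor theory~\cite{FL}.

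\section{Summary}

We asked which restrictions on path quantifiers make token-passing systems verifiable on arbitrary classes of topologies. For a fixed number of index variables, cutoffs are guaranteed exactly when the nesting of universal path quantifiers is bounded. Decidability is guaranteed exactly when the nesting of at least one of the two path quantifiers is bounded.

Both positive results come from one better-quasi-order on topologies. It reduces a class of topologies to finitely many members in the first case, and to finitely many valid specifications in the second.

\end{document}
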